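\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\sfc}{{\mathsf{c}}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
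\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\val}{\operatorname{val}}
\let\al=\alpha
\let\ga=\gamma
\let\la=\lambda
\let\vhi=\varphi
\let\si=\sigma
\let\tht=\theta
\let\ze=\zeta
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A reciprocity law for blocks]{A reciprocity law for blocks\\ of cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cyclotomic Hecke algebras of the $e$-Harish-Chandra series of a
finite reductive group at a $d$th root of unity. We show that their Jantzen
matrix, transported to the unipotent characters, is the negative of the one
obtained by exchanging $d$ and $e$. This explains the coincidence of blocks
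conjectured by Trinh and Xue, by one argument for all types. We also prove the
generalisation of their conjecture due to Chlouveraki and Malle for the infinite
series of spetses.
\end{abstract}

\maketitle

\section{Introduction}

For each $e\ge1$ the unipotent characters of a finite reductive group $G$ fall
into $e$-Harish-Chandra series \cite{BMM93}, and each series is labelled by the
characters of a cyclotomic Hecke algebra \cite{BM93}. Specialising these algebras
at a $d$th root of unity cuts the series into blocks. Exchanging $d$ and $e$
gives a second partition of the same set, which comes from different reflection
groups. Trinh and Xue \cite{TX23} conjectured the following:
\begin{itemize}
\item The two partitions coincide (their statements (I) and (II)).
\item Corresponding blocks have derived equivalent highest weight covers (their
 statement (III)).
\end{itemize}
For coprime $d,e$ they proved the first assertion for general linear and unitary
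groups, and deduced the second for general linear groups from level-rank duality.
Chlouveraki and Malle \cite{CM25} verified the first assertion in the exceptional
types, apart from three series in type $E_8$, and extended the conjecture to
spetses. In these verifications the two partitions are computed separately and
then compared. The one general argument in \cite{CM25} concerns the eigenvalues
of a single central braid, and depends on a conjecture of Digne and Michel.

We show that the coincidence comes from an identity between the character tables
of the relative Weyl groups. Write $\be(t)=\exp(2\pi it)$. For $\al\in\QQ$ with
denominator~$e$ we speak of $\al$-series instead of $e$-Harish-Chandra series.
The choice of $\al$ fixes a reflection representation $V$ of each relative Weyl
group, and we put $p_m(w)=\Tr(w^m\mid V^*)$. For a unipotent character $\rho$ let
$c_\rho=2N-a_\rho-A_\rho$, where $N$ is the number of positive roots and
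$a_\rho,A_\rho$ are the valuation and degree of the polynomial $\Deg(\rho)$. Our
main result is the following reciprocity law.

\begin{thm}   \label{thm:A}
 Let $G$ be a finite reductive group of simple type, and $n$ a sufficiently
 divisible integer. There are signed parametrisations
 $\rho\mapsto(\eps^\al_\rho,\chi^\al_\rho)$ of the $\al$-series, for all
 $\al\in\frac1n\ZZ$, such that
 $$\eps^\al_\rho\eps^\al_{\rho'}\,
   \langle\chi^\al_\rho\,p_m,\chi^\al_{\rho'}\rangle
  =-\,\eps^\nu_\rho\eps^\nu_{\rho'}\,
   \langle\chi^\nu_\rho\,p_{-m},\chi^\nu_{\rho'}\rangle$$
 whenever $\rho\ne\rho'$ are unipotent and $m=(\nu-\al)(c_\rho-c_{\rho'})$ is an
 integer. Here a side is understood to be zero if $\rho,\rho'$ lie in different
 series.
\end{thm}

The scalar products on the left are the coefficients of the Jantzen sum formula
for the Hecke algebra of an $\al$-series at $x=\be(\nu)$, and they determine its
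blocks. So the two algebras have the same Jantzen coefficients up to sign, and we
obtain:

\begin{thm}   \label{thm:B}
 Statements {\rm(I)} and {\rm(II)} of the Trinh--Xue conjecture hold for all
 finite reductive groups and all $d,e$.
\end{thm}

In this theorem the parameters of the Hecke algebras are the eigenvalues of braid
reflections on the cohomology of Deligne--Lusztig varieties, see
Section~\ref{subsec:par}. The tables in \cite{BM93} are the predicted values of
these eigenvalues. We prove that our parameters satisfy the degree formula on
which the predictions rest, but we have not compared them with the tables entry
by entry.

For spetses there are no varieties to work with, and we argue combinatorially.

\begin{thm}   \label{thm:C}
 The Chlouveraki--Malle conjecture \cite[Conj.~4.1]{CM25} holds for the spetses of
 types $G(m,1,l)$ and $G(m,m,l)$, including the twists of the latter by elements
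 of $G(m,1,l)$.
\end{thm}

We do not prove statement (III), and we do not treat the primitive spetses.

To prove Theorem~\ref{thm:A} we show that the sum $\Theta$ of the two Jantzen
matrices commutes, up to a diagonal correction, with restriction to $e$-split
Levi subgroups, even after twisting by field automorphisms. For one summand this
comes from rational Cherednik algebras, for the other from a fixed point formula.
Induction on the dimension then allows us to compute the trace of $\Theta^2$,
which turns out to be zero. The argument does not distinguish between types, but
it quotes results that were proved case by case, notably those of \cite{BMM93}
and \cite{Ma00}.

Our varieties are a version of the periodic Deligne--Lusztig varieties of
Brou\'e--Michel \cite{BMi97} and Digne--Michel \cite{DM14}. Disjointness of their
cohomology was recently proved in important cases by Eteve \cite{Et26}; we only
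need virtual characters and do not use this. The use of fixed points of
$\ell$-elements follows the work of Brou\'e and Rickard on abelian defect groups,
see also \cite{BDaR}. Lyle and Mathas \cite{LM07} determined the blocks of
Ariki--Koike algebras from a sum formula.

Section~\ref{sec:jan} is concerned with Jantzen matrices of arbitrary reflection
groups and ends with the precise statement of the reciprocity law. The
parametrisations are constructed in Section~\ref{sec:HC}. We prove
Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:rec}, and
Theorem~\ref{thm:C} in Section~\ref{sec:spets}.

\section{Blocks and Jantzen matrices}   \label{sec:jan}

\subsection{Cyclotomic Hecke algebras}
Let $W\le\GL(V)$ be a finite complex reflection group. For a reflecting
hyperplane $H$ let $W_H$ be its pointwise stabiliser, $e_H=|W_H|$, and $s_H$ the
generator of $W_H$ with determinant $\be(1/e_H)$ on $V^*$. A \emph{weight system}
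is a $W$-equivariant family $k$ of maps $k_H:\Irr(W_H)\to\QQ$. Let
$z_H\in\CC W_H$ act on $\psi\in\Irr(W_H)$ by $k_H(\psi)$, and let $c_\chi$ be the
scalar by which the central element $\sum_Hz_H$ acts on $\chi\in\Irr(W)$.

Let $\cH(W,k,\xi)$ be the Hecke algebra of $(W,V^*)$ with parameters
$\psi(s_H)\,\xi^{k_H(\psi)/e_H}$ over $\CC[\xi^{\pm1/n}]$, for $n$ sufficiently
divisible. For $s\in\QQ$, specialising at $\xi=\be(s)$ means
$\xi^{1/n}\mapsto\be(s/n)$. For $s=0$ we get $\CC W$, which labels the
irreducible characters. The canonical symmetrising form exists for all $W$
\cite{CCPP}. Its Schur elements $S_\chi$ vanish only at roots of unity, and
satisfy $S_\chi(1)=|W|/\chi(1)$ and
\begin{equation}   \label{eq:aA}
 \deg S_\chi+\val S_\chi=c_\chi-\frac1{|W|}\sum_{\psi\in\Irr(W)}\psi(1)^2c_\psi,
\end{equation}
see \cite[\S6]{BMM99}.

We need to allow for an automorphism. Let $\ga\in\GL(V)$ be of finite order,
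normalising $W$ and preserving $k$, and set $\Gamma=W\rtimes\langle\ga\rangle$.
Then $c_\chi$ makes sense for $\chi\in\Irr(\Gamma)$. Let $\dfc_s(\chi)$ be the
order of vanishing at $\xi=\be(s)$ of the Schur element of a constituent of
$\chi|_W$; we regard $\dfc_s$ as a diagonal operator. The \emph{Jantzen matrix}
is the operator on class functions of $\Gamma$ given by
$$J_s\,\chi=\sum_\psi\langle\chi\,p_m,\psi\rangle\,\psi,\qquad
  m=s(c_\chi-c_\psi),$$
where the sum is over those $\psi\in\Irr(\Gamma)$ for which $m$ is a non-zero
integer. It is symmetric with zero diagonal, and it preserves the functions
supported on $W\ga$. We write $J_s=J^++J^-$ according to the sign of $m$, so that
$J^-$ is the transpose of $J^+$.

\subsection{The sum formula}
Let $R=\CC[[h]]$. Consider the rational Cherednik algebra of $W$ over $R$,
extended by $\ga$, whose Dunkl operators on the standard module
$\Delta(\chi)=R[V]\otimes\chi$ are
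$$v(f\otimes b)=\partial_vf\otimes b+(s+h)\sum_H\frac{\al_H(v)}{\al_H}
  \big(z_H(f\otimes b)-f\otimes z_Hb\big)\qquad(v\in V),$$
where $H=\ker\al_H$. The KZ functor on its category $\cO$ takes values in modules
over $\cH(W,k,\be(s+h))$, extended by $\ga$, see \cite{GGOR}. The generic fibre
of $\cO$ is semisimple. So $\Delta(\chi)$ embeds in the costandard module
$\nabla(\chi)$, with cokernel $Q(\chi)$ of finite length. We identify the
Grothendieck group of the special fibre with $\ZZ\Irr(\Gamma)$ by means of the
standard modules.

\begin{prop}   \label{prop:sum}
 We have $[Q(\chi)]=J^+\chi$. For $\ga=1$, the blocks of $\cH(W,k,\be(s))$ are
 the connected components of the graph on $\Irr(W)$ defined by the non-zero
 entries of $J_s$.
\end{prop}

\begin{proof}
The modules $\Delta^i=\Delta(\chi)\otimes\Lambda^iV^*\subseteq
\nabla^i=\nabla(\chi)\otimes\Lambda^iV^*$ carry the Koszul differential
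$\partial$ and the Dunkl--de Rham differential $d$, see \cite{DO03,GJ17}. Fix
$\psi\in\Irr(\Gamma)$ and $m>0$, and pass to the multiplicity spaces of $\psi$ in
total degree $m$. There $(\Delta^\bullet,\partial)$ and $(\nabla^\bullet,d)$ are
exact, and $d\partial+\partial d$ is the non-zero scalar
$\omega=m-(s+h)(c_\chi-c_\psi)$.

Over $R[h^{-1}]$ the $i$th term is $B^i\oplus C^i$, where $B^\bullet$ is the
image of $\partial$ and $C^\bullet$ that of $d$, and $\partial:C^{i+1}\to B^i$
has inverse $d/\omega$. Let $b_i=\dim B^i$. Choose volume forms on the $B^i$ and
transport them to the $C^{i+1}$ by $\partial$. Let $u_i$ and $v_i$ be the
valuations of the volumes of $\Delta^i\cap B^i$ and $\nabla^i\cap C^i$. By
exactness, the volumes of $\Delta^i$ and $\nabla^i$ have valuations $u_i+u_{i-1}$
and $v_i+v_{i+1}-b_i\val(\omega)$. Hence
$$\sum_i(-1)^i\operatorname{length}(\nabla^i/\Delta^i)
 =\val(\omega)\sum_i(-1)^ib_i
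 =-\val(\omega)\sum_i(-1)^i\,i\operatorname{rank}\Delta^i.$$
The last sum equals $-\langle\chi p_m,\psi\rangle$, as one sees from the
logarithmic derivative of $\det(1-tw\mid V^*)$. The left hand side is the
coefficient of $\Delta(\psi)$, placed in degree $m$, in the graded character of
$Q(\chi)$. Finally, $\val(\omega)$ is $1$ if $m=s(c_\chi-c_\psi)$ and $0$
otherwise. This proves the formula.

It follows that adjacent characters lie in the same block of $\cO$. Conversely,
the radical of $\Delta(\chi)/h\Delta(\chi)$ is the kernel of $h$ on $Q(\chi)$. So
by induction on $sc_\chi$, all composition factors of
$\Delta(\chi)/h\Delta(\chi)$ are labelled by the component of $\chi$. The blocks
of $\cO$ are those of the Hecke algebra by \cite[Cor.~5.18]{GGOR}.
\end{proof}

\subsection{Restriction to parabolic subgroups}

\begin{prop}   \label{prop:res}
 Let $v\in V$ be fixed by $\ga$, and give the stabiliser $W_v$ the restriction
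 of the weight system. Then restriction from $\Gamma$ to
 $\Gamma_v=W_v\rtimes\langle\ga\rangle$ satisfies
 $$\Res\circ(J_s-\dfc_s)=(J_s-\dfc_s)\circ\Res.$$
\end{prop}

\begin{proof}
We use the functors $\Res$ and $\Ind$ of Bezrukavnikov and Etingof \cite{BE09}.
They are exact and biadjoint, preserve standard and costandard filtrations, and
act on classes as restriction and induction of characters. Under KZ they become
restriction and induction for the Hecke algebras, with the biadjunction defined
by the symmetrising forms. See \cite[\S\S1--2]{Sh11} and \cite{Lo13}, and
\cite[\S6.1]{RSVV} for the base ring $R$. All this is compatible with $\ga$,
since the canonical form is unique and hence $\ga$-invariant.

Suppose that $X\subseteq Y$ have the same generic fibre, of class $\vartheta$,
that $X$ has a standard filtration and that $Y$ has a costandard one. Then
$\Hom(\Delta(\mu),Y)$ and $\Hom(X,\nabla(\mu))^*$ are lattices in the generic
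multiplicity space of $\mu$, and
\begin{equation}   \label{eq:index}
 [Y/X]=J^+\vartheta+\sum_\mu
 \big[\Hom(\Delta(\mu),Y):\Hom(X,\nabla(\mu))^*\big]\,\mu,
\end{equation}
where the brackets on the right denote relative length. Indeed, a lattice in a
semisimple module has relative class zero to its associated graded for any
filtration by sums of isotypic components. So we may replace $X$ and $Y$ by
direct sums of standard and of costandard modules, and apply
Proposition~\ref{prop:sum}.

Let $\chi\in\Irr(\Gamma)$ and $\mu\in\Irr(\Gamma_v)$, and put
\begin{align*}
 P&=\Hom(\Delta(\mu),\Res\nabla(\chi))=\Hom(\Ind\Delta(\mu),\nabla(\chi)),\\
 P'&=\Hom(\Res\Delta(\chi),\nabla(\mu))=\Hom(\Delta(\chi),\Ind\nabla(\mu)).
\end{align*}
Composition gives two pairings between $P$ and $P'$, with values in the generic
endomorphisms of $\mu$ and of $\chi$ respectively. The second is a relative
trace. By transitivity of relative traces it is $S_\chi/S_\mu$ times the first,
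up to a non-zero rational factor. Apply \eqref{eq:index} to
$\Res\Delta(\chi)\subseteq\Res\nabla(\chi)$ and to
$\Ind\Delta(\mu)\subseteq\Ind\nabla(\mu)$. This shows that
$$\langle(\Res J^+-J^+\Res)\chi,\mu\rangle\quad\text{and}\quad
  \langle(J^-\Res-\Res J^-)\chi,\mu\rangle$$
are the lengths of $P$ relative to the dual of $P'$ for the first and for the
second pairing. Their difference is therefore
$(\dfc_s(\chi)-\dfc_s(\mu))\langle\Res\chi,\mu\rangle$.
\end{proof}

\begin{cor}   \label{cor:width}
 Let $N_0(w)=\dim V^w$. For $\chi\in\Irr(W)$ we have
 $$(\deg S_\chi-\val S_\chi)\,\chi(1)
  =\sum_{\psi\in\Irr(W)}|c_\chi-c_\psi|\,\langle\chi N_0,\psi\rangle\,\psi(1).$$
\end{cor}

\begin{proof}
For generic $v$, Proposition~\ref{prop:res} reads
$\dfc_s(\chi)\chi(1)=(J_s\chi)(1)$. Sum over $s\in\QQ/n\ZZ$. On the left we count
the zeros of $S_\chi$ as a Laurent polynomial in $\xi^{1/n}$. On the right, $m$
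runs through $n|c_\chi-c_\psi|$ consecutive integers, and the mean of the $p_m$
is~$N_0$.
\end{proof}

\subsection{The reciprocity law}   \label{subsec:law}
Let $\bG$ be connected reductive with a Frobenius endomorphism $F$ defining an
$\FF_q$-structure. Levi subgroups are always $F$-stable. For a Levi subgroup
$\bM$, $F$ acts on the complexified cocharacter group of $Z^\circ(\bM)$ as
$q\bar F$, with $\bar F$ of finite order. Let $V_\al(\bM)$ be the
$\be(-\al)$-eigenspace of $\bar F$. A vector $v\in V_\al(\bM)$ is \emph{regular}
if the only roots vanishing on it are those of $\bM$; we then write
$\bM=C_\bG(v)$. Such $v$ exists if and only if $\bM$ is $e$-split, where $e$ is
the denominator of $\al$.

We use the following results from \cite[Prop.~2.4, Thm~3.2]{BMM93} and
\cite[Prop.~7.1]{Ma00}, see also \cite[\S4.6]{GM20}. The set $\Uch(\bG^F)$ is
partitioned into series, indexed by the classes of unipotent $e$-cuspidal pairs
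$(\bL,\la)$. The relative Weyl group $W=W_\bG(\bL,\la)$ is a reflection group on
$V_\al(\bL)$. For all $e$-split $\bM\ge\bL$ there are signed bijections from
$\Irr(W_\bM(\bL,\la))$ to the series of $\bM$ above $(\bL,\la)$, which carry
induction to Lusztig induction. Moreover, there is a weight system such that
$$\Deg(\rho)=\pm\Deg(\la)\,|\bG:\bL|_{x'}/S_\chi,\qquad \xi=x/\be(\al),\eqno{(*)}$$
whenever $\rho$ corresponds to $\chi\in\Irr(W)$. The number
$r_\al(\rho):=\dim V_\al(\bL)$ is the order of vanishing of $|\bG|/\Deg(\rho)$ at
$x=\be(\al)$. None of these data depends on $q$.

The bijections are not unique, and we shall construct a particular choice.
Together they form an isometry
$\Psi_\al:\bigoplus\ZZ\Irr(W_\bG(\bL,\la))\to\ZZ\Uch(\bG^F)$. We set
$$J_{\al,\nu}:=\Psi_\al\circ J_{\nu-\al}\circ\Psi_\al^{-1}.$$

\begin{thm}   \label{thm:main}
 Let $\bG$ be simple and $n$ sufficiently divisible. There are isometries
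 $\Psi_\al$, for $\al\in\frac1n\ZZ/n\ZZ$, which are compatible with Lusztig
 induction, satisfy $(*)$ for the weight systems of Section~\ref{subsec:par},
 and are such that
 $$J_{\al,\nu}=-J_{\nu,\al}\qquad\text{for all }\al,\nu.$$
\end{thm}

By \eqref{eq:aA} and $(*)$, the difference $c_\rho-c_\chi$ is constant on each
series, so this gives Theorem~\ref{thm:A}. By Proposition~\ref{prop:sum}, the
connected components of $J_{1/e,1/d}$ are the blocks of the algebras of the
$e$-series at $x=\be(1/d)$. Thus Theorem~\ref{thm:B} follows as well, since it
reduces to simple groups \cite[\S2.2]{CM25}.

For example, take type $A_2$, $\al=0$ and $\nu=1/3$. The partitions
$(3),(21),(1^3)$ have $c_\rho=6,3,0$. The entries of $J_{\al,\nu}$ above the
diagonal, computed in the symmetric group, are $1,-1,1$. For the cyclic group of
order~$3$ all three scalar products equal~$1$, and the signs of $\Psi_\nu$ are
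$+,-,+$. So $J_{\nu,\al}$ has entries $-1,1,-1$.

\section{Harish-Chandra series and field automorphisms}   \label{sec:HC}

\subsection{The setting}   \label{subsec:set}
Fix a simple group $\bG_0$ of adjoint type in characteristic $p$. From now on
$\bG,\bM,\bL$ denote Levi subgroups of $\bG_0$. Let $n$ be divisible by all
integers up to a large bound depending on the root datum, and let $a$ be a large
power of $n$. We are free to choose $q$, and take $q_0=p^2$ and $q=q_0^a$. Thus
$F$ is the product of a graph automorphism and $F_0^a$, where $F_0$ is the split
Frobenius map over $\FF_{q_0}$.

Let $\al\in\frac1n\ZZ$ with $0<\al\le n$. The order of $\be(\al/a)$ is divisible
by $n^2$. By Zsigmondy's theorem there is a prime $\ell_\al$ modulo which $p$ has
the same order as $\be(\al/2a)$. We identify $\overline\QQ_{\ell_\al}$ with $\CC$
in such a way that
\begin{equation}   \label{eq:teich}
 \text{the Teichm\"uller representative of $q^t$ is $\be(\al t)$}\qquad
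 \text{for all }t\in\tfrac1{2a}\ZZ.
\end{equation}
As $a$ is large, the $\ell_\al$ are large compared with $n$. In particular,
centralisers of $\ell_\al$-elements are Levi subgroups. Finally, we add to each
$\al$ a large multiple of $2a$, chosen so that $n\al$ is prime to all of these
primes. This does not affect \eqref{eq:teich}; how large $\al$ has to be is
determined in Proposition~\ref{prop:weight}. We obtain a set $\cS$ of
representatives of $\frac1n\ZZ/n\ZZ$.

Let $\cA$ be the centraliser of $F$ in the group generated by $\bG_0$, $F_0$ and
the graph automorphisms. The finite group $\cA/\langle F\rangle$ contains
$\bG_0^F$ with index prime to each $\ell=\ell_\al$. So every $\si\in\cA$ has an
$\ell$-part $\si_\ell\in\bG_0^F$. If $\vhi\in\cA$ normalises $\bM$, it acts on
the cocharacters of $Z^\circ(\bM)$ as $q^\kappa\bar\vhi$, where
$\kappa=\kappa(\vhi)\in\frac1a\ZZ$ and $\bar\vhi^n=1$. We let it act on
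$V_\al(\bM)$ by
$$\vhi_\al:=\be(\al\kappa)\,\bar\vhi.$$
The elements of $\cA\cap\bG_0F_0$ that act on $Z^\circ(\bM)$ by
$z\mapsto z^{q_0}$ form one coset of $\bM^F$. They exist, since Weyl group
elements have $F_0$-fixed representatives. When working with $\bM$ we write $F_0$
for one of them.

For $\vhi\in N_\cA(\bG)$ let $\cU(\bG\vhi)$ be the space of functions on the
coset $\bG^F\vhi$ spanned by extensions $\tilde\rho$ of the $\vhi$-stable
unipotent characters $\rho$, one for each $\rho$. These form an orthonormal
basis. Let $\sfc$ be the operator $\tilde\rho\mapsto c_\rho\tilde\rho$.

\subsection{The varieties}
We work with perfect schemes, which does not change \'etale cohomology. Let
$\bM\le\bG$ and $\al\in\cS$, and let $v\in V_\al(\bM)$ be regular. For real
$\tht$ outside a discrete set of \emph{jumps}, the roots $\beta$ of $\bG$ with
$\operatorname{Re}(\be(-\tht)\beta(v))>0$ define the unipotent radical $\bU_\tht$
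of a parabolic subgroup with Levi complement $\bM$. We have
$\bU_{\tht+1}=\bU_\tht$ and $F(\bU_\tht)=\bU_{\tht+\al}$. Let $Y_v=Y_v^\bG$ be
the variety of families of cosets $(g_\tht\bU_\tht)$ in $\bG$ such that
\begin{itemize}
\item the family is constant between jumps, and the two cosets at a jump
 intersect;
\item $F(g_\tht\bU_\tht)=g_{\tht+\al}\bU_{\tht+\al}$.
\end{itemize}
This is the variety attached in \cite[\S3]{BDaR} to a sequence of parabolic
subgroups. It has commuting actions of $\bG^F$ on the left and $\bM^F$ on the
right, and a base point $(\bU_\tht)$. The shift
$\pi:(g_\tht\bU_\tht)\mapsto(g_{\tht+1}\bU_\tht)$ satisfies
\begin{equation}   \label{eq:piF}
 \pi^{n\al}=F^n.
\end{equation}
We need four standard properties.

\begin{enumerate}[(Y1)]
\item If $v'$ is close to $v$, each jump of $v$ splits into a cluster of jumps
 of $v'$, in which no root changes sign twice. The intermediate cosets are then
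 determined by the outer ones, and forgetting them is an isomorphism
 $Y_{v'}\to Y_v$. So the $Y_v$ form a local system on the connected set of
 regular vectors. The loop $\be(t)v$, $0\le t\le1$, acts by $\pi^{-1}$.
\item Let $\bL\le\bM$, and let $u\in V_\al(\bL)$ be regular in $\bM$. For small
 $\eps>0$, multiplication of cosets gives an isomorphism
 $Y_v^\bG\times_{\bM^F}Y_u^\bM\cong Y^\bG_{v+\eps u}$, compatible with $\pi$ and
 with (Y1). Indeed, we may assume that $u$ and $v$ have no common jump. The
 factorisations of a given family then form an $\bM$-torsor, to which Lang's
 theorem applies.
\item In the same way, the product of $Y_v$ over $\bM^F$ with a Deligne--Lusztig
 variety of $\bM$ is the Deligne--Lusztig variety of a positive braid for $\bG$.
 Hence if $\rho\otimes\bar\mu$ occurs in the cohomology of $Y_v$, then $\rho$ is
 unipotent if and only if $\mu$ is, see \cite[\S9]{BR03}.
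\item Let $s\in\bG^F$ and $t\in\bM^F$ be $\ell$-elements, where $\ell$ is one of
 our primes. The map $y\mapsto syt^{-1}$ has no fixed point unless $s,t$ are
 conjugate in $\bG^F$. For $s=t$ its fixed points form $Y_v^{C_\bG(s)}$, see
 \cite[\S3]{BDaR}.
\end{enumerate}

Let $\vhi\in\cA$ normalise $\bG$ and $\bM$. A \emph{lift} of $\vhi$ is an
automorphism $f$ of $Y_v$ which fixes the base point, commutes with $\pi$, and
satisfies $f(gym)={}^\vhi\!g\,f(y)\,{}^\vhi m$. Lifts exist: compose
$\vhi:Y_v\to Y_{\bar\vhi v}$ with an isomorphism from (Y1). If
$\bar\vhi v=\be(-\eta)v$ with $\eta\in\frac1n\ZZ$, there is the particular lift
$$f_{\vhi,\eta}:(g_\tht\bU_\tht)\mapsto(\vhi(g_{\tht-\eta})\bU_\tht).$$

Let $H_i(Y_v)$ be the dual of $H_c^i(Y_v)$, and write
$H_i(Y_v)=\bigoplus\rho\otimes\bar\mu\otimes E^i_{\rho,\mu}$ as a module for
$\bG^F\times\bM^F$. If $\rho,\mu$ are $\vhi$-stable and extensions are chosen, a
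lift $f$ induces an operator $f_E$ on
$E_{\rho,\mu}=\bigoplus_iE^i_{\rho,\mu}$. We count eigenvalues with the sign
$(-1)^i$, and call an eigenvalue, or a pair of simultaneous eigenvalues,
\emph{essential} if it does not cancel. Lefschetz numbers of automorphisms of
$Y_v$ are rational and independent of $\ell$, because after composition with high
powers of Frobenius they count fixed points \cite{Fu97}. So essential eigenvalues
are algebraic and independent of $\ell$.

\subsection{Eigenvalues of Frobenius}
Let $X(b)$ be the Deligne--Lusztig variety of $\bG$ for a positive braid $b$, and
let $\bpi$ be the full twist.

\begin{lem}   \label{lem:frob}
 Let $\rho\in\Uch(\bG^F)$.
 \begin{enumerate}[\rm(a)]
 \item There is a unique extension of $\rho$ to $\bG^F\langle F_0\rangle$ such
  that all eigenvalues of $F_0$ on the multiplicity spaces of $\rho$ in the
  $H_i(X(b))$ are powers of $p$. It is independent of $\ell$, and $F^n$ acts on
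  it by an $n$th root of unity.
 \item For fixed $b$ and $j\to\infty$, the multiplicity space of $\rho$ in
  $H_*(X(\bpi^jb))$ has bounded dimension, and the eigenvalues of $F_0$ on it are
  $q_0^{\,jc_\rho+O(1)}$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) This is Lusztig's argument \cite[\S3]{Lu78}, with $F_0$ in place of a power
of $F$. By the usual exact sequences it suffices to consider Weyl group elements.
Stratify $\bG^F\backslash(X(w)\times X(w'))$ by the relative position $y$ of the
two Borel subgroups. The Lang map identifies a stratum with the quotient of
$\bB w\bB\cap y\bB w'\bB F(y)^{-1}$ by the connected solvable group
$\bB\cap{}^y\bB$. By Deodhar's decomposition, this variety is a disjoint union
over $\FF_{q_0}$ of products of affine spaces and split tori. So the eigenvalues
of $F_0$ on the cohomology of the quotient are powers of $q_0$.

Consequently, for any extension of $\rho$ the eigenvalues in question lie in a
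single coset of $q_0^\ZZ$. By \cite{Lu78}, the eigenvalues of $F^n$ are
half-integral powers of $q^n$ times roots of unity, whose order is bounded in
terms of the root datum. Rescaling the extension gives (a).

(b) Let $\Ind_F$ be the functor from the Hecke category to complexes of
$\bG^F$-modules which sends a braid to the cohomology of its variety. By
Bonnaf\'e--Dudas--Rouquier \cite{BDuR}, convolving an object $C$ with $\bpi$
changes the $\rho$-isotypic part of $\Ind_F(C)$ by a shift of degree. (They state
this for braids. Their proof, by adjunction, shows that $\bpi$ acts as a shift on
the image of $\rho$ under the adjoint of $\Ind_F$, and so applies to any $C$.)

Take for $C$ the intersection complex of a Schubert variety. By purity and the
proof of (a), $\rho$ occurs in $\Ind_F(C)$ in degrees of one parity only. Hence
the same holds after convolution with $\bpi^j$, and the eigenvalues of Frobenius
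can be read off from alternating traces. These are combinations of values of the
Iwahori--Hecke algebra characters in the family of $\rho$, on which $\bpi$ acts
by $x^{c_\rho}$, see \cite{BMi97,DMR07}. So the eigenvalues of $F_0$ are
multiplied by $q_0^{jc_\rho}$. The object attached to $b$ is an iterated
extension of finitely many shifts and twists of such $C$, whence the claim.
\end{proof}

We let $F_0$ act on $E_{\rho,\mu}$ by means of the extensions in (a). By (Y3) its
eigenvalues are powers of $p$. It is therefore a polynomial in $F_0^{an}$, and
commutes with every $f_E$ by \eqref{eq:piF}.

\begin{prop}   \label{prop:weight}
 Let $\al$ be large, let $f$ be a lift of $\vhi$, and let $\rho,\mu$ be
 $\vhi$-stable unipotent characters.
 \begin{enumerate}[\rm(a)]
 \item In every essential pair of eigenvalues of $(f_E,\pi)$ on $E_{\rho,\mu}$,
  the second has absolute value $q^{c_\rho-c_\mu}$. The corresponding eigenvalue
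  of $F_0$ is $q_0^{\al(c_\rho-c_\mu)}$.
 \item If $f=f_{\vhi,\eta}$, every essential eigenvalue of $f_E$ is
  $q^{(\kappa\al-\eta)(c_\rho-c_\mu)}$ times a root of unity of order prime to
  all $\ell_\nu$.
 \end{enumerate}
\end{prop}

\begin{proof}
Choose $w$ such that $\mu$ occurs in $H_*(X^\bM(w))$. If we replace $\al$ by
$\al+j$ and $w$ by $\bpi_\bM^jw$, the braid in (Y3) is multiplied by
$\bpi_\bG^j$. So by Lemma~\ref{lem:frob}(b), as $\al$ grows in its class modulo
$\ZZ$, the dimension of $E_{\rho,\mu}$ stays bounded and the eigenvalues of $F_0$
are $q_0^m$ with $m=\al(c_\rho-c_\mu)+O(1)$. By \eqref{eq:piF}, a corresponding
eigenvalue of $\pi$ is $q^{m/\al}$ times a root of unity.

The alternating traces of all $f_E^i\pi^j$ lie in a number field depending only
on $\cA/\langle F\rangle$. So essential pairs have bounded degree over $\QQ$, and
$p$-adic valuations show that $m/\al$ has bounded denominator. As $m/\al$ tends
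to $c_\rho-c_\mu$, the two are equal for large $\al$. The bound does not depend
on $f$, and there are only finitely many $\bG,\bM,\rho,\mu$. This proves (a).

Part (b) follows from (a), from \eqref{eq:piF} and from
$f_{\vhi,\eta}^n=\vhi^n\pi^{-n\eta}$, as $\vhi^n\in\bM^FF_0^{a\kappa n}$ and $an\al$
is prime to all $\ell_\nu$.
\end{proof}

\subsection{Values on $\ell$-singular elements}
Fix $\al\in\cS$ and $\ell=\ell_\al$. The variety $Y_v$ may now belong to any
$\nu\in\cS$. Let $f$ be a lift of $\vhi$. For $\si=g\vhi\in\bG^F\vhi$ and
$\tau=m\vhi\in\bM^F\vhi$ put
$$\Lambda_f(\si,\tau)=\sum_{\rho,\mu}\tilde\rho(\si)\,
  \overline{\tilde\mu(\tau)}\,\Tr'(f_E\mid E_{\rho,\mu}).$$
The sum is over all $\vhi$-stable irreducible characters, and $\Tr'$ denotes the
alternating sum of the Teichm\"uller representatives of the eigenvalues, that is,
the Brauer character. With this kernel we define a map from class functions on
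$\bM^F\vhi$ to class functions on $\bG^F\vhi$,
$$(I_f\psi)(\si)=\frac1{|\bM^F|}\sum_\tau\Lambda_f(\si,\tau)\,\psi(\tau).$$
We write $I_f^{(\al)}$ when the prime matters. By (Y3), $I_f$ and its adjoint
$I_f^*$ preserve the spaces $\cU$.

The number $\Lambda_f(\si,\tau)$ is the Brauer character of
$y\mapsto gf(y)m^{-1}$ on the cohomology of the fixed points of
$(\si_\ell,\tau_\ell)$. To see this, stratify the complement of the fixed points
by stabilisers in $\langle(\si_\ell,\tau_\ell)\rangle$. The cohomology of a
stratum is a perfect complex over a non-trivial quotient of this group
\cite[\S3]{DL76}. So are its summands for the various eigenvalues modulo $\ell$ of
our map, and on these $(\si_\ell,\tau_\ell)$ has trace zero.

Let $s=\si_\ell$ and $\bC=C_\bG(s)$. For a class function $\psi$, let $d^s\psi$ be
the function on $\bC^F\si$ which agrees with $\psi$ on elements with $\ell$-part
$s$ and vanishes elsewhere. Say that a coset \emph{meets $s$} if it contains an
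element with $\ell$-part $s$. If $\bM^F\vhi$ meets $s$, then by (Y4) a suitable
translate $y\mapsto mf(y)m^{-1}$ restricts to a lift $f|\bC$ on $Y_v^\bC$. Now
(Y4) gives
\begin{align}
 d^sI_f\psi&=\sum_g\frac{|(\bC\cap{}^g\bM)^F|}{|\bC^F|}\,
   I_{{}^g\!f|\bC}\,d^s({}^g\psi),   \label{eq:dI}\\
 d^sI_f^*&=I_{f|\bC}^*\,d^s\qquad\text{if $\bM^F\vhi$ meets $s$},
   \label{eq:dI*}
\end{align}
where $g\in\bG^F/\bM^F$ runs over the cosets such that ${}^g(\bM^F\vhi)$ meets $s$.

Call $(\bM,\vhi)$ \emph{$\al$-split} in $\bG$ if $\vhi_\al$ fixes a regular vector
$u\in V_\al(\bM)$. Call $\tau\in\bM^F\vhi$ \emph{generic} if
$C_\bG(\tau_\ell)\le\bM$.

\begin{lem}   \label{lem:gen}
 Let $(\bM,\vhi)$ be $\al$-split, with $u$ as above. For each
 $\psi\in\cU(\bG\vhi)$ there is a unique $D_\bM\psi\in\cU(\bM\vhi)$ which agrees
 with $\psi$ on generic elements. We have $D_\bM=I_f^*$ for every lift $f$ of
 $\vhi$ to $Y_u$. For $\vhi=1$, $D_\bM$ is Lusztig restriction.
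\end{lem}

\begin{proof}
Let $Z=\{z\in Z^\circ(\bM)^F\mid z^\ell=1,\ {}^\vhi z=z\}$. By \eqref{eq:teich},
$F$ and $\vhi$ act on the $\ell$-torsion of $Z^\circ(\bM)$ by the reductions of
$\be(\al)\bar F$ and $\vhi_\al$, which both fix $u$. Since $\ell$ is large, no
root outside $\bM$ is trivial on $Z$. Each such root excludes at most $|Z|/\ell$
elements of a coset $Z\tau$ from being generic, so every coset contains a generic
element. Functions in $\cU(\bM\vhi)$ are constant on these cosets, whence
uniqueness.

If $\bC\le\bM$ then $Y_u^\bC=\bC^F$ and $I_{f|\bC}$ is the identity. So
$I_f^*\psi$ has the required values by \eqref{eq:dI*}. For $\vhi=1$ so does the
Lusztig restriction, by its character formula.
\end{proof}

\subsection{The parametrisation}
Here both the prime and the varieties belong to $\al$. A unipotent character
$\la$ of $\bL^F$ extends to its stabiliser in $N_\cA(\bL)/\langle F\rangle$, by
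\cite[Thm~2.4]{Ma08} and tensor induction, see \cite[\S2.A]{Sp23}. Fix such
extensions $\hat\la$, compatibly with conjugation by $\cA$.

Consider triples $t=(\bL,\la,\bL^F\tau)$, where $(\bL,\la)$ is an $e$-cuspidal
pair of $\bG$ stabilised by $\tau\in\bG^F\vhi$. Let $\cU_\al(\bG\vhi)$ be the
orthogonal sum of the spaces of class functions on the cosets
$W_\bG(\bL,\la)\tau$, one for each $\vhi$-stable class of pairs. Let $\delta_t$
be the characteristic function of the class of $\tau$, multiplied by the order of
its centraliser in $W_\bG(\bL,\la)$. Then
$$\langle\delta_t,\delta_{t'}\rangle=|\{g\in\bG^F/\bL^F\mid{}^gt=t'\}|.$$
For $\bM$ $e$-split, induction $\Ind:\cU_\al(\bM\vhi)\to\cU_\al(\bG\vhi)$ sends
$\delta_t$ to $\delta_t$. Its adjoint is
$\Res\delta_t=\sum_g|\bM^F:\bL^F|^{-1}\delta_{{}^gt}$, summed over the
$g\in\bG^F/\bL^F$ such that ${}^gt$ is a triple for $\bM^F\vhi$. We put
$$Z_t:=I_f\hat\la\in\cU(\bG\vhi),$$
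where $f$ is a lift of $\tau$ to $Y_u$, for some regular $u\in V_\al(\bL)$.

Let $\iota:\cU(\bG\vhi)\to\cU(\bG\vhi F_0)$ be the isometry obtained by letting
$F_0$ act on each $\rho$ as in Lemma~\ref{lem:frob}(a). Let $tF_0$ be the triple
with $\tau$ replaced by $\tau F_0$. For the lift $fF_0$,
Proposition~\ref{prop:weight}(a) and \eqref{eq:teich} give
\begin{equation}   \label{eq:twist}
 Z_{tF_0}=\omega_\la\,\be(\al^2\sfc/a)\,\iota\,Z_t,
\end{equation}
with a root of unity $\omega_\la$ depending only on the class of $(\bL,\la)$.

\begin{prop}   \label{prop:Psi}
 The function $Z_t$ is independent of $u$ and $f$, and $\delta_t\mapsto Z_t$
 defines an isometry $\Psi_\al$ of $\cU_\al(\bG\vhi)$ onto $\cU(\bG\vhi)$.
 Moreover:
 \begin{enumerate}[\rm(a)]
 \item For $\vhi=1$ it is a signed bijection $\chi\mapsto\pm\rho_\chi$. In
  general it sends an extension of $\chi$ to a multiple of $\tilde\rho_\chi$.
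 \item If $v\in V_\al(\bM)$ is regular and $\bar\vhi v=\be(-\eta)v$, then
  $I_{f_{\vhi,\eta}}\Psi_\al^\bM=\Psi_\al^\bG\Ind$. In particular,
  $D_\bM\Psi_\al^\bG=\Psi_\al^\bM\Res$ if $(\bM,\vhi)$ is $\al$-split.
 \end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $\dim\bG$, for all $\vhi$ at once.

\emph{Step 1. Let $(\bM,\vhi)$ be $\al$-split with $\bM\ne\bG$. Then
$D_\bM Z_t=\Psi_\al^\bM\Res\delta_t$ for every choice of lift.}
Since $\la$ is $e$-cuspidal, it has $\ell$-defect zero modulo $Z(\bL)^F$. So
$\hat\la$ vanishes on elements whose $\ell$-part is not central in $\bL$. Let $s$
be the $\ell$-part of a generic element and $\bC=C_\bG(s)$. In \eqref{eq:dI} only
terms with ${}^g\bL\le\bC$ survive, and by induction we get
$d^sZ_t=d^s\Psi_\al^\bC\Res\delta_t$. The same computation in $\bM$ gives the same
value for $d^s\Psi_\al^\bM\Res\delta_t$. Now apply Lemma~\ref{lem:gen}.

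\emph{Step 2. For each $t$ there is a lift such that
$\langle Z_{t'},Z_t\rangle=\langle\delta_{t'},\delta_t\rangle$ for all $t'$ and
all lifts used for $t'$.}
Suppose first that $\bL\ne\bG$. Choose an eigenvector $v\in V_\al(\bL)$ of
$\bar\tau$ outside $V_\al(\bG)$, with eigenvalue $\be(-\eta)$, and let
$\bM=C_\bG(v)$. The order of $\be(\al/a)$ is divisible by $n$. So by
\eqref{eq:twist} we may multiply $t$ and $t'$ by a power of $F_0$ and assume that
$(\bM,\tau)$ is $\al$-split. Using (Y2), take for $f$ the product of
$f_{\tau,\eta}$ and a lift for $\bM$. The K\"unneth formula gives
$Z_t=I_{f_{\tau,\eta}}\Psi_\al^\bM\delta_t$. By Lemma~\ref{lem:gen} and Step~1,
$$\langle Z_{t'},Z_t\rangle=\langle D_\bM Z_{t'},\Psi_\al^\bM\delta_t\rangle
 =\langle\Res\delta_{t'},\delta_t\rangle=\langle\delta_{t'},\delta_t\rangle.$$

If $\bL=\bG$ then $Z_t=\hat\la$, and we must show that $I_{f'}^*\hat\la=0$ for a
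lift $f'$ of a triple $t'=(\bL',\la',{\bL'}^F\tau')$ with $\bL'\ne\bG$. As before
we may assume that $(\bM,\tau')$ is $\al$-split for some $\bL'\le\bM<\bG$. By
\eqref{eq:dI*}, $I_{f'}^*\hat\la$ vanishes on elements whose $\ell$-part is not
central in $\bG$, and so on generic elements. It is constant on cosets of the
group $Z$ from the proof of Lemma~\ref{lem:gen}, and hence zero.

\emph{Step 3. The case $\vhi=1$.}
The lifts of Step~2 define an isometric embedding $\Psi_\al$. It is onto, as the
dimensions agree by \cite[Thm~3.2]{BMM93}. Step~2 then shows that $Z_t$ is
independent of all choices.

Fix $(\bL,\la)$ and $u$. The lifts of the elements of $N_{\bG^F}(\bL,\la)$ form a
group, which acts on each $E^i_{\rho,\la}$ and preserves a lattice. The
coefficient of $\rho$ in $Z_t$ is the resulting virtual Brauer character. We have
just seen that it factors through the $\ell'$-group $W_\bG(\bL,\la)$. By linear
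independence of Brauer characters it is a virtual character of that group. So the
matrix of $\Psi_\al$ is integral as well as unitary, and hence a signed
permutation matrix.

\emph{Step 4. General $\vhi$.}
The bijection of Step~3 is independent of choices, hence $\vhi$-equivariant. So
again the dimensions agree, and the first assertion follows as in Step~3. Let
$\rho=\rho_\chi$ be $\vhi$-stable. By the argument of Step~3, the coefficient of
$\tilde\rho$ in $Z_t$ is a virtual character of the finite group generated by
$W_\bG(\bL,\la)$ and $\tau$ modulo $F$. It has norm at most $1$ on each coset of
$W_\bG(\bL,\la)$, since $\Psi_\al$ is an isometry for every power of $\vhi$. So
it is irreducible up to sign, and extends $\pm\bar\chi$. This proves (a).

Part (b) follows from (Y2) by using product lifts, as in Step~2.
\end{proof}

By (b) and Lemma~\ref{lem:gen}, for $\vhi=1$ the maps $\Psi_\al$ are compatible
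with Lusztig induction. In particular, $\rho_\chi$ lies in the series of
$(\bL,\la)$.

\subsection{The parameters}   \label{subsec:par}
Let $(\bL,\la)$ be an $e$-cuspidal pair and $W=W_\bG(\bL,\la)$. For a hyperplane
$H$ of $V_\al(\bL)$ cut out by a root, let $\bM_H=C_\bG(H)$. Then
$W_H=W_{\bM_H}(\bL,\la)$, a group which may be trivial. We define a weight system
by
$$k_H(\psi):=c_\mu-c_\la,\qquad\text{where }\mu=\pm\Psi_\al^{\bM_H}(\psi)
  \in\Uch(\bM_H^F).$$
It is invariant under the stabiliser of $(\bL,\la)$ in $N_\cA(\bG)$.

\begin{rem}
 Let $v\notin H$ be an eigenvector of $s_H$, and let $\tau$ represent $s_H^{-1}$.
 The lift $f_{\tau,-1/e_H}$ is the action of a braid reflection on
 $Y_v^{\bM_H}$. By Propositions~\ref{prop:weight}(b) and~\ref{prop:Psi}, applied
 to its powers, its only essential eigenvalue on $E_{\mu,\la}$ is
 $\psi(s_H)(q/\be(\al))^{k_H(\psi)/e_H}$. These numbers are the parameters of
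 $\cH(W,k,x/\be(\al))$ at $x=q$.
\end{rem}

\begin{lem}   \label{lem:c}
 The difference $c_{\rho_\chi}-c_\chi$ is independent of $\chi\in\Irr(W)$.
\end{lem}

\begin{proof}
Let $\rho=\rho_\chi$. By (Y1), the fundamental group of the set of regular vectors
acts on $E_{\rho,\la}$, and $\sum_i(-1)^i\log_q|\det|$ is a homomorphism on it. In
homology, the loop $\be(t)v$ is the sum of small loops around the hyperplanes
$H$. The former acts by $\pi^{-1}$. By (Y2), the loop around $H$ acts by
$\pi^{-1}$ on the factor for $\bM_H$. The virtual dimensions of the multiplicity
spaces are the coefficients of Lusztig induction. So
Proposition~\ref{prop:weight}(a) gives
$$\chi(1)(c_\rho-c_\la)=\sum_H\sum_{\psi\in\Irr(W_H)}
  \langle\Res\chi,\psi\rangle\,k_H(\psi).$$
The reflecting hyperplanes contribute $\chi(1)c_\chi$, and the others contribute
a constant multiple of $\chi(1)$.
\end{proof}

\section{Proof of the reciprocity law}   \label{sec:rec}

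\subsection{Jantzen matrices on cosets}
Let $\al,\nu\in\cS$. We define $J_{\al,\nu}=\Psi_\al J_{\nu-\al}\Psi_\al^{-1}$ on
$\cU(\bG\vhi)$, where on the coset $W_\bG(\bL,\la)\tau$ we take $V=V_\al(\bL)$ and
$\ga=\tau_\al$. By Proposition~\ref{prop:Psi}(a) it is self-adjoint, with zero
diagonal in the basis $(\tilde\rho)$. We regard $r_\al$ as a diagonal operator.

Let $N_\eta$ be the operator on $\cU_\al(\bG\vhi)$ that multiplies the value at
$\tau$ by the multiplicity of $\be(-\eta)$ as an eigenvalue of $\bar\tau$ on
$V_\al(\bL)$. With $\kappa=\kappa(\vhi)$ we have
$p_m=\sum_{\eta\bmod1}\be(m(\eta-\al\kappa))N_\eta$. So Lemma~\ref{lem:c} gives
\begin{equation}   \label{eq:JN}
 r_\al+J_{\al,\nu}=\frac1n\sum_\eta T_\eta\,\Psi_\al N_\eta\Psi_\al^{-1}\,
 T_\eta^{-1},\qquad T_\eta=\be\big((\al-\nu)(\eta-\al\kappa)\sfc\big).
\end{equation}
Here and below, $\eta$ runs over $\frac1n\ZZ\cap[0,n)$. Indeed, averaging over the
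integer translates of $\eta$ removes the entries for which $m$ is not an integer,
and the entries with $m=0$ give $r_\al$.

By \eqref{eq:twist} and \eqref{eq:JN}, the isometry
$$\iota':=\be(\al\nu\,\sfc/a)\,\iota:\ \cU(\bG\vhi)\to\cU(\bG\vhi F_0)$$
intertwines the operators $J_{\al,\nu}$ on the two sides. It is symmetric in $\al$
and $\nu$, so it also intertwines the $J_{\nu,\al}$.

\subsection{Compatibility with restriction}
The next result links the $\nu$-series with the $\al$-split Levi subgroups.

\begin{prop}   \label{prop:cross}
 If $(\bM,\vhi)$ is $\al$-split, then
 $D_\bM\circ(r_\nu+J_{\nu,\al})=(r_\nu+J_{\nu,\al})\circ D_\bM$.
\end{prop}

\begin{proof}
Let $\cZ_\eta$ be the set of triples $z=(\bM',{\bM'}^F\tau,\CC v)$, where
$\tau\in\bG^F\vhi$ normalises $\bM'$, and $v\in V_\nu(\bM')$ is non-zero and
regular with $\bar\tau v=\be(-\eta)v$. It is a finite union of complements of
hyperplanes in projective spaces. By (Y1), $I_z:=I_{f_{\tau,\eta}}$ is constant on
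each of them. Integrating with respect to Euler characteristic, we put
$$P_\eta^{(\beta)}=\int_{\cZ_\eta}\frac{|{\bM'}^F|}{|\bG^F|}\,
  I_z^{(\beta)}I_z^{(\beta)*}\qquad\text{for }\beta\in\{\al,\nu\}.$$

First take $\beta=\nu$. By Proposition~\ref{prop:Psi}(b), $\Psi_\nu$ carries
$\Ind\Res$ to $I_zI_z^*$. So $P_\eta^{(\nu)}$ multiplies $\Psi_\nu\delta_t$ by the
Euler characteristic of the set of $z$ that contain the triple
$t=(\bL,\la,\bL^F\tau)$. This set is the projective space of the
$\be(-\eta)$-eigenspace of $\bar\tau$ on $V_\nu(\bL)$. Hence
$P_\eta^{(\nu)}=\Psi_\nu N_\eta\Psi_\nu^{-1}$ on $\cU(\bG\vhi)$.

Now change the prime. By Proposition~\ref{prop:weight}(b) and \eqref{eq:teich}, on
unipotent functions we have
$$I_z^{(\al)}=T\,I_z^{(\nu)}\,T^{-1},\qquad
  T=\be\big((\al-\nu)(\kappa\nu-\eta)\sfc\big).$$
This $T$ is the operator $T_\eta$ of \eqref{eq:JN} with $\al$ and $\nu$ exchanged.
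Therefore $r_\nu+J_{\nu,\al}$ is the restriction to $\cU(\bG\vhi)$ of
$P^\bG:=\frac1n\sum_\eta P_\eta^{(\al)}$.

Let $s$ be the $\ell_\al$-part of an element of $\bG^F\vhi$, and $\bC=C_\bG(s)$.
By \eqref{eq:dI} and \eqref{eq:dI*},
$$d^sP_\eta^{(\al)}=\int_{z\text{ meets }s}\frac{|(\bC\cap\bM')^F|}{|\bC^F|}\,
  I_{z|\bC}\,I_{z|\bC}^*\,d^s.$$
Intersecting with $\bC$ is a bijection from the triples meeting $s$ to the triples
for $\bC$, since $\bM'=C_\bG(v)$ is recovered from $v$. Thus
$d^sP^\bG=P^\bC d^s$. If $s$ comes from a generic element of $\bM^F\vhi$, then
$d^sD_\bM=d^s$, and so
$$d^sD_\bM P^\bG=P^\bC d^s=P^\bC d^sD_\bM=d^sP^\bM D_\bM.$$
Lemma~\ref{lem:gen} completes the proof.
\end{proof}

Put $r'_\al=r_\al-\dim V_\al(\bG)$.

\begin{lem}   \label{lem:kill}
 Let $\psi\in\cU(\bG\vhi)$. Suppose that $D_\bM{\iota'}^j\psi=0$ for all $j$ and
 all $\al$-split $(\bM,\tau)$ with $\bM\ne\bG$ and $\tau\in\bG^F\vhi F_0^j$. Then
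 $(r'_\al+J_{\al,\nu})\psi=0$.
\end{lem}

\begin{proof}
Define $N'_\eta$ like $N_\eta$, but using $V_\al(\bL)/V_\al(\bG)$. Then
\eqref{eq:JN} holds with $r'_\al$ and $N'_\eta$. Given $\eta$, choose $j$ with
$\al(\kappa+j/a)\equiv\eta\pmod n$; this is possible as the order of $\be(\al/a)$
is divisible by $n^2$. Identify $\cU_\al(\bG\vhi F_0^j)$ with $\cU_\al(\bG\vhi)$.
By \eqref{eq:twist}, $\Psi_\al^{-1}{\iota'}^j\psi$ equals
$\Psi_\al^{-1}T_\eta^{-1}\psi$ up to a non-zero scalar on each series.

If $N'_\eta$ is non-zero at $\tau$, then $(\tau F_0^j)_\al$ fixes a vector
$v\notin V_\al(\bG)$. By the hypothesis for $\bM=C_\bG(v)$ and
Proposition~\ref{prop:Psi}(b), our function vanishes at $\tau$. Thus
$N'_\eta\Psi_\al^{-1}T_\eta^{-1}\psi=0$ for every $\eta$.
\end{proof}

\subsection{Defects}
We do not yet know that $\Psi_\al$ satisfies $(*)$. The discrepancy at
$x=\be(\nu)$ is measured by the diagonal operator $\Omega_{\al,\nu}$ with entries
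$$\dfc_{\nu-\al}(\chi)-r_\nu(\rho)+r_\nu(\la)\qquad
  \text{for $\rho=\rho_\chi$ in the $\al$-series of $(\bL,\la)$}.$$

\begin{lem}   \label{lem:Omega}
 For $\rho=\rho_\chi$, the Laurent polynomials $S_\chi$ and
 $\Deg(\la)|\bG:\bL|_{x'}/\Deg(\rho)$ have the same degree and the same
 valuation, and up to sign the same value at $x=\be(\al)$. In particular,
 $\sum_{\nu\in\cS}\Omega_{\al,\nu}=0$.
\end{lem}

\begin{proof}
Up to sign, the second polynomial is the Schur element attached to $\rho$ by the
bijections and the weight system quoted in Section~\ref{subsec:law}. Both that
system and ours are compatible with Lusztig induction, and in both
$c_\rho-c_\chi$ is constant on the series. In both, $\chi(1)$ times the sign of
$\rho$ is the multiplicity of $\rho$ in $R_\bL^\bG(\la)$. So the values at
$\be(\al)$ agree, and by \eqref{eq:aA} so do the sums of degree and valuation.

Next, $\dim V^w$ is the Euler characteristic of the projective space of $V^w$.
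Stratify the projective space of $V$ by the centralisers $\bM=C_\bG(v)$. This
expresses multiplication by $N_0$ as a fixed linear combination of the operators
$\Ind\Res$ for the subgroups $W_\bM(\bL,\la)$. So in both systems it corresponds
to the same operator on the span of the series. By Corollary~\ref{cor:width}, the
differences of degree and valuation agree as well.

The last assertion follows by counting zeros in the variable $x^{1/n}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Theta_{\al,\nu}=J_{\al,\nu}+J_{\nu,\al}$. We prove by induction on $\dim\bG$
that $\Theta_{\al,\nu}=\Omega_{\al,\nu}=0$ on $\cU(\bG\vhi)$, for all $\vhi$ and
all $\al,\nu\in\cS$. Write
$$\Theta_{\al,\nu}-\Omega_{\al,\nu}
 =(J_{\al,\nu}-\dfc_{\nu-\al})+(r_\nu+J_{\nu,\al})-r_\nu(\la).$$
Let $(\bM,\vhi)$ be $\al$-split. Then $D_\bM$ commutes with the first term by
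Propositions~\ref{prop:res} and~\ref{prop:Psi}(b), and with the second by
Proposition~\ref{prop:cross}. It commutes with the third because it preserves
$\al$-series. So by induction
$D_\bM(\Theta_{\al,\nu}-\Omega_{\al,\nu})=0$ whenever $\bM\ne\bG$.

This holds on every coset, and $\iota'$ intertwines the operators
$\Theta_{\al,\nu}-\Omega_{\al,\nu}$. Hence Lemma~\ref{lem:kill} gives
\begin{equation}   \label{eq:key}
 (r'_\al+J_{\al,\nu})(\Theta_{\al,\nu}-\Omega_{\al,\nu})=0.
\end{equation}
Take traces. As $J_{\al,\nu}$ and $\Theta_{\al,\nu}$ have zero diagonal, we find
$\Tr(J_{\al,\nu}\Theta_{\al,\nu})=\Tr(r'_\al\Omega_{\al,\nu})$. Adding the same
equation with $\al$ and $\nu$ exchanged, we get
$$\Tr(\Theta_{\al,\nu}^2)=\Tr(r'_\al\Omega_{\al,\nu})+\Tr(r'_\nu\Omega_{\nu,\al}).$$
By Lemma~\ref{lem:Omega}, the sum of the right hand sides over all
$\al,\nu\in\cS$ is zero. The $\Theta_{\al,\nu}$ are self-adjoint, so they all
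vanish.

The diagonal of \eqref{eq:key} now gives $r'_\al\Omega_{\al,\nu}=0$. If
$r'_\al(\rho)=0$, then $\rho=\la$ is $e$-cuspidal and its entry in
$\Omega_{\al,\nu}$ is zero by definition. This completes the induction.

Finally, the vanishing of all $\Omega_{\al,\nu}$ says that the two polynomials in
Lemma~\ref{lem:Omega} have the same zeros. By that lemma they are then equal up to
sign, which is $(*)$. Taking $\bG=\bG_0$ and $\vhi=1$ proves the theorem.
\end{proof}

\section{The imprimitive spetses}   \label{sec:spets}

\subsection{Symbols}
We recall from \cite[\S\S3 and~5]{Ma95} the Harish-Chandra theory of the spetses
in Theorem~\ref{thm:C}, in multiplicative notation. Let $\Xi=\mu_m\times x^\ZZ$ be
the group of monomials $\be(i/m)x^j$. A symbol with rows $S_0,\ldots,S_{m-1}$ is
identified with the subset $S=\{\be(i/m)x^j\mid j\in S_i\text{ or }j<0\}$ of
$\Xi$. The unipotent characters are labelled by the symbols of the appropriate
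rank, content and defect, up to translation by $\Xi$. A symbol labels as many
characters as its stabiliser in $\mu_m$ has elements.

For a root of unity $\ze$, the kernel $\Xi_\ze$ of evaluation at $x=\ze$ is
infinite cyclic. Let $q_\ze$ be its generator of positive degree. The cosets of
$\Xi_\ze$ are the runners of an abacus, so each symbol has a core and a quotient,
which is a multipartition. The $(x-\ze)$-series are given by the cores.

For a given core let $Q_i\in\Xi$ be the lowest gap on the $i$th runner, and let
$\cH$ be the Ariki--Koike algebra with parameters $q_\ze$ and $(Q_i)$. The
stabiliser $Z\le\mu_m$ of the core acts on $\cH$ by rescaling the generator whose
eigenvalues are the $Q_i$. The Hecke algebra of the series is $\cH^Z$. The
characters labelled by $S$ correspond to the constituents of the restriction to
$\cH^Z$ of the character of $\cH$ labelled by the quotient of $S$. For $G(m,1,l)$
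all stabilisers are trivial.

\subsection{The blocks}
Let $\ze'$ be a second root of unity. For symbols $S,S'$ let $S-S'\in\ZZ\Xi$ be
the sum of the elements of $S\setminus S'$ minus the sum of those of
$S'\setminus S$. If $\Xi_\ze\ne\Xi_{\ze'}$, write $S\sim S'$ when
$$S-S'\in(q_\ze-1)(q_{\ze'}-1)\,\ZZ\Xi.$$
If $\Xi_\ze=\Xi_{\ze'}$, let $\sim$ be equality.

\begin{prop}   \label{prop:sym}
 The blocks at $x=\ze'$ of the Hecke algebras of the $(x-\ze)$-series are as
 follows. For each $\sim$-class with more than one element, the characters
 labelled by its members form a block. All other blocks are singletons.
\end{prop}

\begin{proof}
We first treat $\cH$. Two symbols have the same core if and only if their
difference is divisible by $q_\ze-1$. If $S$ has core $S^\circ$, then
$$S-S^\circ=(1-q_\ze^{-1})\sum Q_i\,q_\ze^{\,c-r},$$
where the sum is over the nodes of the quotient, the node in row $r$ and column
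$c$ of the $i$th component giving the displayed term. Evaluation at $\ze'$ induces
a map from $\ZZ\Xi$ to the group ring of $\CC^\times$, with kernel generated by
$q_{\ze'}-1$. So $S-S'$ is divisible by $(q_\ze-1)(q_{\ze'}-1)$ exactly when
$S,S'$ have the same core and their quotients have the same multiset of residues
at $x=\ze'$.

If $q_\ze(\ze')\ne1$, these multisets classify the blocks of $\cH$ by
\cite{LM07}. Otherwise $\Xi_\ze\le\Xi_{\ze'}$, and each value $Q_i(\ze')$ occurs
exactly $|\Xi_{\ze'}:\Xi_\ze|$ times. If this index exceeds~$1$, the multisets
again classify the blocks \cite{LM07}. If it is $1$, the specialised algebra is a
wreath product of a semisimple algebra with a symmetric group, and so is
semisimple. Thus the blocks of $\cH$ are the $\sim$-classes.

We pass to $\cH^Z$ by Clifford theory. A singleton block of $\cH$ is a matrix
algebra, and covers only singleton blocks. Let $B$ be a larger block, and suppose
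that it covers more than one block of $\cH^Z$. Then all its characters are induced
from the same proper intermediate subalgebra. So some $1\ne z\in Z$ fixes every
symbol in $B$.

By \cite{LM07} the blocks of $\cH$ are generated by moves of a single rim hook.
Hence $B$ contains symbols $S\ne S'$ with $|S\setminus S'|\le2$. Both are
$z$-stable and they have the same core, so $S\setminus S'=\{y,zy\}$ and
$S'\setminus S=\{yq_\ze^i,zyq_\ze^i\}$ for some $y\in\Xi$ and $i\ne0$. The sizes of
the two quotients then differ by $2i$, a contradiction.
\end{proof}

The description in Proposition~\ref{prop:sym} is symmetric in $\ze$ and $\ze'$. So
the two partitions of the unipotent characters into blocks coincide, which proves
Theorem~\ref{thm:C}.

\end{document}
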